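\documentclass[centertags,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Trees of Bounded Degree with Prescribed Spectral Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that, up to an affine change of the energy, every bounded selfadjoint operator with simple spectrum whose spectrum is a nondegenerate interval is unitarily equivalent to the Laplacian on an unweighted tree of bounded degree. Thus all spectral types on an interval occur within a single rough isometry class, that of the binary tree. A corresponding theorem holds for the adjacency matrix. We also characterize the spectral measures of graph Laplacians near a semicircle law by arithmetic conditions on their moments. The proofs combine a rounding procedure for measures with a monotonicity formula for Toda flows.
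\end{abstract}

\section{Introduction}

A bounded selfadjoint operator with a cyclic vector is unitarily equivalent to the operator $M_\mu$ of multiplication by $\lambda$ on $L^2(\R,\mu)$, for a finite measure $\mu$ of compact support. Two such operators are unitarily equivalent precisely when their measures have the same null sets. The resulting equivalence class of $\mu$ is called the \emph{spectral type}. If the support of $\mu$ is infinite, the orthogonal polynomials of $\mu$ turn $M_\mu$ into a Jacobi matrix. So every spectral type is realized on the half line, as long as arbitrary real weights are allowed.

The Laplacian on an unweighted graph of bounded degree has no continuous parameters. Its entries come from a finite set and its spectral measures have integer moments. This can be very restrictive. For instance, it follows from Remling's theorem \cite{Rem} that a spherically symmetric tree of bounded degree \cite{BF}, or an antitree with bounded spheres \cite{BK}, has absolutely continuous spectrum only if it is eventually periodic.

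Nevertheless, many kinds of spectral behavior have been found. There are graphs with singular continuous spectrum \cite{Si} and with pure point spectrum \cite{MT}, sparse trees whose spectral measures have fractional dimension \cite{Br,Uj}, and nonregular trees with absolutely continuous spectrum \cite{KLW}. Breuer and Keller \cite{BK} obtained further examples by decomposing the Laplacian into Jacobi matrices. Among them are two roughly isometric graphs, one with purely absolutely continuous and one with purely singular spectrum. For a related phenomenon on Cayley graphs, see \cite{GP}. In all of these works one starts from a family of graphs and determines features of the spectral type.

The purpose of this paper is to go in the opposite direction: we prescribe the spectral type exactly and construct the graph. For a single eigenvalue of the adjacency matrix of a finite graph, the inverse problem was solved by Estes \cite{Es}, and for finite trees by Salez \cite{Sa}. The numbers that occur are the totally real algebraic integers. For spectral types of infinite trees, supported on a suitable interval, we shall see that there is no restriction at all.

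All graphs below are simple, unweighted and of bounded degree. The Laplacian and the adjacency matrix of a graph $G$ act on $\ell^2(G)$ by
\[
\Delta f(x)=\sum_{y\sim x}(f(x)-f(y)),\qquad Af(x)=\sum_{y\sim x}f(y).
\]
We write $\delta_x$ for the delta function at $x$, and $o$ for the root of a rooted tree.

\subsection{Spectral types}\label{ss:types}

\begin{theorem}\label{t:main}
For every sufficiently small $\kappa>0$ there is $c_0(\kappa)$ with the following property. Let $c\ge c_0(\kappa)$ and
\begin{equation}\label{e:I}
\rho=\sqrt{(1+\kappa)c},\qquad I=[c-2\rho,c+2\rho].
\end{equation}
Then for every finite measure $\mu$ with support $I$ there is a rooted tree, with all degrees in $[c-\sqrt c,c+\sqrt c]$, such that $\delta_o$ is cyclic for $\Delta$ and $\Delta$ is unitarily equivalent to $M_\mu$.
\end{theorem}

On a tree, $A$ is unitarily equivalent to $-A$, so for the adjacency matrix only even spectral types can occur.

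\begin{theorem}\label{t:adj}
Let $\rho$ be sufficiently large and let $\mu$ be an even finite measure with support $[-2\rho,2\rho]$ and $\mu(\{0\})=0$. Then there is a rooted tree, with all degrees in $[3,2\rho^2]$, such that $\delta_o$ is cyclic for $A$ and $A$ is unitarily equivalent to $M_\mu$.
\end{theorem}

A tree whose degrees are bounded and at least $3$ arises from the $3$-regular tree by contracting disjoint paths of bounded length. Hence all the trees in these theorems are roughly isometric to the binary tree. In this class, the instability observed in \cite{BK} is therefore total: the rough isometry class and the spectrum $I$ together impose no condition on the spectral type.

\begin{example}
Each of the following occurs for the Laplacian on a tree that is roughly isometric to the binary tree, always with spectrum $I$ and multiplicity one.
\begin{itemize}
\item[(a)] Purely absolutely continuous spectrum whose essential support is $I$, or is any given Borel subset of $I$ that meets every subinterval in positive Lebesgue measure.
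\item[(b)] Pure point spectrum whose set of eigenvalues is any given countable dense subset of $I$, for example the set of rational numbers in $I$.
\item[(c)] Purely singular continuous spectrum of any given exact Hausdorff dimension in $[0,1]$.
\end{itemize}
\end{example}

If the graph need not be connected, the multiplicity can be prescribed as well.

\begin{corollary}\label{c:forest}
Let $I$ be as in Theorem~\ref{t:main}. Every selfadjoint operator on a separable Hilbert space with spectrum $I$ is unitarily equivalent to the Laplacian on a forest of bounded degree.
\end{corollary}

\subsection{Spectral measures}\label{ss:measures}

The spectral measure of a vertex, as opposed to its equivalence class, is subject to arithmetic conditions. Near the semicircle law on $I$ we can determine all of them. We write $s_j(\mu)=\int\lambda^j\,d\mu$.

\begin{theorem}\label{t:moments}
Let $\kappa,c,\rho,I$ be as in Theorem~\ref{t:main}. There is $\eps=\eps(\kappa)>0$ such that the following holds. Let $\mu$ be a probability measure on $I$ with infinite support and variance at least $c/2$. Suppose that its Jacobi parameters in the variable $(\lambda-c)/\rho$ satisfy $\sum_{n\ge2}\big(b_n^2+(a_n-1)^2\big)\le\eps$. Then the following are equivalent.
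\begin{itemize}
\item[(i)] $\mu$ is the spectral measure of $\Delta$ at a vertex of some graph.
\item[(ii)] $\mu$ is the spectral measure of $\Delta$ at the root of some tree.
\item[(iii)] All $s_j(\mu)$ are integers, $s_{2j}(\mu)$ is even for $j\ge1$, and the variance of $\mu$ equals its mean.
\end{itemize}
\end{theorem}

\bigskip

Our trees are grown from the root by reversing the usual recursion for Green functions. We delete the first row and column of the Jacobi matrix of a vertex and distribute the resulting measure among the children, rounding so that each share has integer moments. The main difficulty is to prevent the rounding errors from accumulating along a ray. We measure them by the entropy in the sum rule of Killip and Simon \cite{KS}. Multiplying a measure by an analytic function moves this entropy along the Jacobi matrix by a Toda flow \cite{Fl}. We show that the motion is slow, so that the deletion of rows removes the entropy as fast as it is created. The moving weight used for this purpose is borrowed from the theory of the KdV equation \cite{Ka,MM}. The gradual replacement of an absolutely continuous measure by one of a prescribed type is in the spirit of Totik's construction of measures with ratio asymptotics \cite{To}.

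We do not treat spectra other than intervals, and we do not know whether the forest in Corollary~\ref{c:forest} can be replaced by a tree whenever the endpoints of $I$ are not multiple eigenvalues.

Section~\ref{s:tame} introduces the class of tame trees and states two theorems about them, one on existence and one on approximation. These are proven in Section~\ref{s:proofs}. The results of Subsections~\ref{ss:types} and~\ref{ss:measures} are deduced in Section~\ref{s:appl}.

\section{Tame Rooted Trees}\label{s:tame}

The letter $C$ denotes absolute constants. We fix $\theta\in(0,1/10]$ below an absolute constant, which is determined in the proofs, and set
\[
\kappa=10^{-4}\theta^2,\qquad \eta=\theta^{9/2},\qquad \delta=1-\exp(-\eta/16).
\]
We then take $c$ large, depending on $\theta$, and define $\rho$ and $I$ by \eqref{e:I}. We use two coordinates on $I$. Moments, means and variances refer to $\lambda$. Orthogonal polynomials, Jacobi parameters and analytic functions refer to
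\[
t=(\lambda-c)/\rho\in[-2,2].
\]

Let $\nu$ be a finite positive measure on $I$ with infinite support, and let $\hat\nu=\nu/\nu(I)$. Its Jacobi parameters satisfy $0<a_n\le2$ and $|b_n|\le2$ for $n\ge1$. We define
\[
e_n(\nu)=\tfrac12b_n^2+a_n^2-1-\log a_n^2,\qquad Q(\nu)=\sum_{n\ge1}e_n(\nu),
\]
and note that
\begin{equation}\label{e:D}
D_n:=|b_n|+|a_n^2-1|\le C\sqrt{e_n}.
\end{equation}
Let $d\sigma=(2\pi)^{-1}\sqrt{4-t^2}\,dt$. For measures on $[-2,2]$, the $P_2$ sum rule \cite[Theorems~5 and~6]{KS} states that
\begin{equation}\label{e:KS}
Q(\nu)=-\int\log w\,d\sigma\in[0,\infty],
\end{equation}
where $w\sigma$ is the absolutely continuous part of $\hat\nu$.

For a probability measure $\mu$ on $I$ with infinite support, let $\mu^+$ be the measure whose Jacobi parameters are $(a_{n+1},b_{n+1})_{n\ge1}$ and whose total mass is the variance of $\mu$. It is supported in $I$, and $Q(\mu^+)=Q(\mu)-e_1(\mu)$. Put $m_\nu(z)=\int(t-z)^{-1}d\nu$ and $R_\nu(X)=\sum_{j\ge0}s_j(\nu)X^{j+1}$. In the two coordinates, the first step of the continued fraction of $\mu$ reads
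\begin{equation}\label{e:strip}
-\frac1{m_\mu(z)}=z-b_1+\frac{m_{\mu^+}(z)}{\rho^2},\qquad
\frac1{R_\mu}=\frac1X-s_1(\mu)-R_{\mu^+}.
\end{equation}

Let $T$ be a rooted tree. The \emph{forward tree} $T_x$ consists of $x$ and its descendants. Let $\Delta_x$ be the compression of $\Delta$ to $\ell^2(T_x)$, and let $\mu_x$ be the spectral measure of $\delta_x$ for $\Delta_x$. Taking a Schur complement gives
\begin{equation}\label{e:tree}
\frac1{R_{\mu_x}}=\frac1X-\deg(x)-\sum_{y\text{ child of }x}R_{\mu_y}.
\end{equation}
Thus $\mu_x$ has mean $\deg(x)$, and $\mu_x^+$ is the sum of the measures of the children of $x$.

\begin{definition}
Among the finite signed measures on $I$ with integer moments, let $\cL$ and $\cL_0$ be the additive groups defined by
\[
\cL:\quad s_{2j}\equiv s_{j-1}\pmod 2,\qquad\qquad \cL_0:\quad s_{2j}\equiv0\pmod2,
\]
for all $j\ge1$. A probability measure with infinite support is a \emph{root measure} if it lies in $\cL_0$ and its variance equals its mean. It is a \emph{branch measure} if it lies in $\cL$ and its variance equals its mean minus one.
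\end{definition}

\begin{lemma}\label{l:arith}
(i) If $\mu_x$ has infinite support contained in $I$, then it is a root measure for $x=o$ and a branch measure for $x\ne o$.\\
(ii) If $\mu$ is a root measure or a branch measure, then $\mu^+\in\cL$.\\
(iii) Let probability measures $\nu_x$ on $I$ with infinite support be attached to the vertices of a forward tree. If $\nu_x$ has mean $\deg(x)$ and $\nu_x^+=\sum_{y\text{ child of }x}\nu_y$ for all $x$, then $\nu_x=\mu_x$ for all $x$.
\end{lemma}

\begin{proof}
(i) The matrix $\Delta_x$ has integer entries, and the variance of $\mu_x$ is the number of children of $x$. Modulo $2$ we have
\[
s_{2j}=\|\Delta_x^j\delta_x\|^2\equiv\sum_y(\Delta_x^j\delta_x)(y).
\]
All columns of $\Delta_x$ sum to zero, except that for $x\ne o$ the column of $x$ sums to one. So the last sum is $0$ for $x=o$ and $s_{j-1}$ for $x\ne o$.

(ii) By \eqref{e:strip}, $\mu^+$ has integer moments. Reduce all series modulo $2$. The conditions defining $\cL$ and $\cL_0$ become $R'=s_0+R^2$ and $R'=s_0$. Let $d$ be the mean and $k$ the variance of $\mu$. In both cases $R_\mu'=1+(d-k)R_\mu^2$. Differentiating and squaring \eqref{e:strip} gives
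\[
X^{-2}+R_{\mu^+}'=\frac{R_\mu'}{R_\mu^2}=\frac1{R_\mu^2}+d-k=X^{-2}+R_{\mu^+}^2+k .
\]
Since $k=s_0(\mu^+)$, this is the claim.

(iii) This follows from \eqref{e:strip} and \eqref{e:tree} by induction on the order of the moments.
\end{proof}

\begin{definition}
A rooted tree, or a forward tree in a rooted tree, is \emph{tame} if its vertices satisfy the following.
\begin{itemize}
\item[(T1)] Each $\mu_x$ has support $I$ and $Q(\mu_x)<\infty$. If $x\neq o$, then $|\deg(x)-c|\le\theta\rho$.
\item[(T2)] If $y$ is a child of $x$, then $\mu_y=\psi_y\mu_x^+$ for a continuous function $\psi_y>0$ on $I$.
\item[(T3)] $Q(\mu_x^+)\le\eta/8$ for all but finitely many $x$.
\end{itemize}
\end{definition}

The entropy at the root of a tame tree may be large. What matters is that it has dissipated far from the root.

\begin{theorem}\label{t:exist}
Let $\mu$ be a root measure with variance at least $c/2$ and $Q(\mu^+)\le\eta/4$. Then $\mu=\mu_o$ for a tame tree. Likewise, a branch measure $\mu$ with $|s_1(\mu)-c|\le\theta\rho$ and $Q(\mu^+)\le\eta/4$ equals $\mu_x$ for a tame forward tree $T_x$, $x\ne o$.
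\end{theorem}

We number the children of each vertex, so that vertices are words in the alphabet $\N$. We write $T^j\to T$ if, for every radius, the balls around the root in $T^j$ and $T$ coincide for large $j$. If the degrees are uniformly bounded, the measures at each vertex then converge weakly, since each of their moments is eventually constant.

The next theorem says that a tame tree can be altered in two ways by changing it only far from the root. We write $\|\mu\wedge\nu\|$ for the mass of the largest measure below both $\mu$ and $\nu$.

\begin{theorem}\label{t:approx}
Let $T$ be a tame tree.\\
(1.) Let $\mu^j\in\cL_0$ be positive measures such that $\mu^j\to\mu_o$ weakly and $\limsup Q(\mu^j)\le Q(\mu_o)+\eta/16$. Then there are tame trees $T^j\to T$ whose measure at the root is $\mu^j$ for large $j$.\\
(2.) Suppose that $\mu_o$ has finitely many atoms and dominates a positive multiple of $\sigma$. Let $p\in T$ and $\eps>0$. Then $T$ is a limit of tame trees which have the same $\mu_o$ and in which $\|\mu_y\wedge\mu_{y'}\|<\eps$ for all distinct children $y,y'$ of $p$.
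\end{theorem}

The allowance $\eta/16$ in part (1.) does not depend on $T$. This will let us remove a fixed fraction of an absolutely continuous part of $\mu_o$ as often as we like.

\section{Proof of Theorems \ref{t:exist} and \ref{t:approx}}\label{s:proofs}

We begin with the rounding procedure. Let $\nu$ be a probability measure on $I$ with $Q(\nu)<\infty$, let $P_n$ be its monic orthogonal polynomial of degree $n$, and set
\[
\pi_n=\frac{P_n}{\rho^n\|P_n\|^2_{L^2(\nu)}}.
\]
Then $s_j(\pi_n\nu)=0$ for $j<n$, and $s_n(\pi_n\nu)=1$. The zeros of $P_n$ lie in $[-2,2]$. Moreover, $\|P_n\|^2=a_1^2\cdots a_n^2$ and $-\log a_j^2\le e_j+1$. Therefore
\begin{equation}\label{e:pi}
|\pi_n(z)|\le\exp(Q(\nu))\Big(\frac{3(|z|+2)}{\rho}\Big)^n,\qquad z\in\mathbb C .
\end{equation}

\begin{lemma}\label{l:round}
Let $\cK$ be $\cL$ or $\cL_0$, and let $\omega_1,\dots,\omega_k$ be signed measures on $I$ whose sum lies in $\cK$.\\
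(i) Let $N\ge0$, and suppose that the moments of order less than $N$ of each $\omega_y$ obey the conditions defining $\cK$. Then there are $\gamma_{y,n}\in[-2,2]$, $n\ge N$, such that the functions $h_y=\sum_{n\ge N}\gamma_{y,n}\pi_n$ satisfy
\[
\sum_yh_y=0,\qquad \omega_y+h_y\nu\in\cK .
\]
(ii) Let $\nu$ and the $\omega_y$ depend on an index $j$. If $Q(\nu^j)$ is bounded and each $\omega_y^j$ converges weakly to an element of $\cK$, then, with $N=0$, we can arrange that $h_y^j\to0$ uniformly on $I$.
\end{lemma}

\begin{proof}
(i) Suppose that the coefficients of order less than $n$ have been chosen, with $\sum_y\gamma_{y,l}=0$ for each $l<n$. Let $v_y$ be the $n$-th moment of $\omega_y+\sum_{l<n}\gamma_{y,l}\pi_l\nu$. The values that $\cK$ permits for this moment form a coset of $\Z$ or of $2\Z$, determined by the lower moments. Since $\sum_y\omega_y\in\cK$, the number $\sum_yv_y=s_n(\sum_y\omega_y)$ lies in the sum of these cosets. Round each $v_y$ down to its coset, and then raise a suitable number of the results by one step. This gives permitted values $v_y+\gamma_{y,n}$ with $|\gamma_{y,n}|\le2$ and $\sum_y\gamma_{y,n}=0$. Among all such choices we take one that minimizes $\max_y|\gamma_{y,n}|$. Later corrections do not affect the $n$-th moment, and the series converge uniformly on $I$ by \eqref{e:pi}.

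(ii) Let $\omega_y^\infty\in\cK$ be the limits. We claim that $\gamma^j_{y,n}\to0$ for each $n$. Assume this for the orders below $n$. The corrected moments of these orders are integers converging to those of $\omega_y^\infty$, so they are equal to them for large $j$. For the same reason, $\sum_yv_y^j=\sum_ys_n(\omega_y^\infty)$ for large $j$. Hence the values $s_n(\omega_y^\infty)$ are a permitted choice at order $n$. Since $v_y^j\to s_n(\omega_y^\infty)$, minimality proves the claim. Now use \eqref{e:pi} and dominated convergence.
\end{proof}

A single measure $\omega$ can be rounded by applying the lemma to the pair $\omega,-\omega$.

Next we prove the monotonicity formula. For $\tau\in\R$ let
\[
W(s)=\frac{2^s}{1+2^s},\qquad Q_\tau(\nu)=\sum_{n\ge1}W(n-\tau)\,e_n(\nu).
\]
Then $Q_\tau\le Q\le2Q_0$. If $Q(\nu)<\infty$, then $Q_\tau(\nu)\to0$ as $\tau\to\infty$.

\begin{lemma}\label{l:mono}
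Let $\vphi$ be analytic near the disc $|z|\le1/\theta$, real on $[-2,2]$, and satisfy $|\vphi-1|\le1/2$ on the disc. Let $\nu$ and $\vphi\nu$ be probability measures on $I$ which both satisfy
\begin{equation}\label{e:low}
\Big|\int t\Big|\le\theta,\qquad\Big|\int t^2-1\Big|\le\theta^2,
\end{equation}
and let $Q(\nu)<\infty$. Then
\[
Q_{\tau-1/2}\big((\vphi\nu)^+\big)\le Q_\tau(\nu)+C\theta^5\,2^{-\tau},\qquad\tau\ge0 .
\]
\end{lemma}

\begin{proof}
For $r\in[0,1]$ let $\nu_r=(1+r(\vphi-1))\nu$, and let $J$ be its Jacobi matrix. Each $\nu_r$ satisfies \eqref{e:low}, so $|b_1|\le\theta$ and $|a_1^2-1|\le2\theta^2$. By \eqref{e:KS}, $Q(\nu_r)\le Q(\nu)+\log2$. Denoting $d/dr$ by a dot, we have $\dot\nu_r=g\nu_r$, where $g=(\vphi-1)/(1+r(\vphi-1))$ is bounded by $1$ on the disc. Let $g_{n,l}$ be the entries of $g(J)$.

\emph{Step 1: A conservation law.} Let $p_n$ be the orthonormal polynomial of degree $n-1$. Differentiating the orthonormality relations gives $\dot p_n=-\frac12g_{n,n}p_n-\sum_{l<n}g_{n,l}p_l$. This yields the Toda equations
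\[
\frac{d}{dr}\log a_n^2=g_{n+1,n+1}-g_{n,n},\qquad \dot b_n=a_ng_{n,n+1}-a_{n-1}g_{n-1,n}.
\]
For $n\ge2$, the $(n,n+1)$ entry of the identity $Jg(J)=g(J)J$ is
\[
a_n(g_{n+1,n+1}-g_{n,n})=(b_{n+1}-b_n)g_{n,n+1}+a_{n+1}g_{n,n+2}-a_{n-1}g_{n-1,n+1}.
\]
Combining these, we find $\dot e_n=F_n-F_{n-1}$ for $n\ge2$, where
\[
F_n=a_nb_{n+1}g_{n,n+1}+a_na_{n+1}g_{n,n+2}-g_{n+1,n+1}.
\]

\emph{Step 2: The flux factorizes.} Let $|z|=1/\theta$ and $G=(J-z)^{-1}$, and let $F_n(z)$ be the expression $F_n$ with $G$ in place of $g(J)$. Cut $J$ between the sites $n$ and $n+1$. Let $m_n^-$ be the diagonal Green function of the left part at $n$, let $v_n$ be that of the right part at $n+1$, and put $u_n=a_n^2m_n^-$. Then
\[
G_{n,n}=\frac{m_n^-}{1-u_nv_n},\quad G_{n+1,n+1}=\frac{v_n}{1-u_nv_n},\quad G_{n,n+1}=\frac{-a_nm_n^-v_n}{1-u_nv_n}.
\]
The $(n,n+1)$ entry of $G(J-z)$ vanishes, so
\[
F_n(z)=a_nzG_{n,n+1}-a_n^2G_{n,n}-G_{n+1,n+1}=-\frac{zu_nv_n+u_n+v_n}{1-u_nv_n}.
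\]
The function $m=m_\sigma(z)$ satisfies $-z=m+1/m$. Therefore
\[
F_n(z)+m=\frac{(u_n-m)(v_n-m)}{m(1-u_nv_n)}.
\]
Since $m$ does not depend on $n$, Cauchy's formula gives
\begin{equation}\label{e:flux}
\dot e_n=\Phi_n-\Phi_{n-1}\quad(n\ge2),\qquad
\Phi_n=\frac{-1}{2\pi i}\oint_{|z|=1/\theta}g\,\frac{(u_n-m)(v_n-m)}{m(1-u_nv_n)}\,dz .
\end{equation}

\emph{Step 3: Estimate of the flux.} On the contour, $|m|$, $|m_n^-|$ and $|v_n|$ are at most $2\theta$. Also $|m|\ge\theta/2$ and $|u_nv_n|\le1/2$. With $u_0=0$ we have the recursions $1/v_n=b_{n+1}-z-a_{n+1}^2v_{n+1}$ and $1/m_n^-=b_n-z-u_{n-1}$. Comparing them with $1/m=-z-m$, we get
\begin{align*}
|v_n-m|&\le4\theta^2\big(D_{n+1}+|v_{n+1}-m|\big),\\
|u_n-m|&\le2\theta|a_n^2-1|+4\theta^2\big(|b_n|+|u_{n-1}-m|\big).
\end{align*}
In particular $|u_1-m|\le16\theta^3$. By iteration,
\[
|v_n-m|\le C\theta^2\sum_{i>n}\theta^{i-n-1}D_i,\qquad
|u_n-m|\le C\theta\Big(\theta^{n+1}+\sum_{2\le i\le n}\theta^{n-i}D_i\Big).
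\]
The length of the contour and the factor $1/m$ in \eqref{e:flux} contribute $C\theta^{-2}$. By the Cauchy--Schwarz inequality and \eqref{e:D}, we conclude that
\begin{equation}\label{e:Phi}
|\Phi_n|\le C\theta^5\,4^{-n}+C\theta\sum_{i\ge2}4^{-|i-n|}e_i,\qquad n\ge1 .
\end{equation}

\emph{Step 4: The moving weight.} Put $w_n=W(n-\tau-r/2)$ and $w_n'=W'(n-\tau-r/2)$. We have $0<W'(s)\le2^s$ and $W'(s+h)\le2^{|h|}W'(s)$. Hence $0\le w_{n+1}-w_n\le2w_n'$. Since $\tau\ge0$, also $w_2\le Cw_1'$. Summation by parts and \eqref{e:Phi} give
\begin{align*}
\frac{d}{dr}\sum_{n=2}^Mw_ne_n
&\le-\frac12\sum_{n=2}^Mw_n'e_n+|\Phi_M|+C\sum_{n\ge1}w_n'|\Phi_n|\\
&\le-\frac12\sum_{n=2}^Mw_n'e_n+|\Phi_M|+C\theta^52^{-\tau}+C\theta\sum_{i\ge2}w_i'e_i .
\end{align*}
Integrate over $r$ and let $M\to\infty$. As $Q(\nu_r)$ is bounded, $\Phi_M$ is bounded and tends to zero for each $r$. For small $\theta$ the first sum absorbs the last. So $\sum_{n\ge2}w_ne_n$ grows by at most $C\theta^52^{-\tau}$. At $r=0$ this sum is at most $Q_\tau(\nu)$, and at $r=1$ it equals $Q_{\tau-1/2}((\vphi\nu)^+)$.
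\end{proof}

The following lemma produces one generation of the tree.

\begin{lemma}\label{l:split}
Let $\nu\in\cL$ be a positive measure of mass $k\ge c/2$ with $Q(\nu)\le\eta$. Then $\nu=\sum_{y=1}^k\vphi_y\hat\nu$, where each $\vphi_y\hat\nu$ is a branch measure and each pair $\hat\nu,\vphi_y$ satisfies the assumptions of Lemma~\ref{l:mono}.
\end{lemma}

\begin{proof}
By \eqref{e:D}, $D_n\le C\theta^{9/4}$ for all $n$. So $\hat\nu$ satisfies \eqref{e:low}. Its mean is $\bar d=c+\rho b_1$.

We first look for the means of the pieces. These must be integers $d_1,\dots,d_k$ with
\begin{equation}\label{e:degrees}
\sum_yd_y=s_1(\nu),\qquad\sum_y(d_y^2+d_y-1)=s_2(\nu).
\end{equation}
Given the first equation, the second says that $\sum_y(d_y-\bar d)^2=kV$, where
\[
V=\rho^2a_1^2-\bar d+1=\rho^2\big(\kappa+O(\theta^{9/4})+O(1/\rho)\big)\in[\kappa\rho^2/2,\,2\kappa\rho^2].
\]
Start with values in $\{\lfloor\bar d\rfloor,\lfloor\bar d\rfloor+1\}$ that have the correct sum. Then $\sum_yd_y^2$ is too small by an integer in $[0,kV]$. This integer is even, say $2N$, because $s_2(\nu)\equiv k\pmod 2$ and each $d_y^2+d_y-1$ is odd. There are at least $k/2-1$ disjoint pairs of equal values. Replacing such a pair $(q,q)$ by $(q+l,q-l)$ keeps the sum and adds $2l^2$ to the sum of squares. Let $L=\lceil2\sqrt V\rceil$. Dividing $N$ by $L^2$ and applying the four square theorem to the remainder, we write $N$ as a sum of at most $k/8+4$ squares, none larger than $L^2$. Thus \eqref{e:degrees} has a solution with $|d_y-\bar d|\le L+1\le3\sqrt V$.

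In the variable $t$, a probability measure with mean $d_y$ and variance $d_y-1$ has first and second moments $\xi_y=(d_y-c)/\rho$ and $\zeta_y=\xi_y^2+(d_y-1)/\rho^2$. Since $\kappa=10^{-4}\theta^2$, we have
\[
|\xi_y|\le\theta/20,\qquad|\zeta_y-1|\le\theta^2/200 .
\]
The measure $\vphi_y^0\hat\nu$ has these moments if $\vphi_y^0=1+\alpha_yP_1+\beta_yP_2$, where
\[
\alpha_y=\frac{\xi_y-b_1}{a_1^2},\qquad
\beta_y=\frac{\zeta_y-(b_1+b_2)\xi_y+b_1b_2-a_1^2}{a_1^2a_2^2}.
\]
Here $|\alpha_y|\le\theta/16$ and $|\beta_y|\le\theta^2/100$, so $|\vphi_y^0-1|\le1/4$ for $|z|\le1/\theta$. By \eqref{e:degrees}, $\sum_y\vphi_y^0=k$.

The moments $1,d_y,d_y^2+d_y-1$ obey the conditions defining $\cL$. Apply Lemma~\ref{l:round} with $N=3$ to the measures $\vphi_y^0\hat\nu$, and put $\vphi_y=\vphi_y^0+h_y$. By \eqref{e:pi}, if $c$ is large, $h_y$ is analytic and bounded by $1/4$ for $|z|<2/\theta$.
\end{proof}

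\begin{proof}[Proof of Theorem~\ref{t:exist}]
Attach $\mu$ to the first vertex. If a vertex carries a measure $\nu_x$ with $Q(\nu_x^+)\le\eta$, split $\nu_x^+$ by Lemma~\ref{l:split} and give $x$ one child for each piece. The lemma applies by Lemma~\ref{l:arith}(ii). Each piece has its mean within $\theta\rho$ of $c$, and so again has variance at least $c/2$.

Suppose that this has been done for $n$ generations, and let $x$ be a vertex in the $n$-th one. Apply Lemma~\ref{l:mono} along the path to $x$, with $\tau=n/2,(n-1)/2,\dots,1/2$. The errors form a geometric series, so for small $\theta$
\[
Q(\nu_x^+)\le2Q_0(\nu_x^+)\le2Q_{n/2}(\mu^+)+C\theta^5\le2Q_{n/2}(\mu^+)+\eta/16 .
\]
The right side is always less than $\eta$, so the construction never stops. It is less than $\eta/8$ for large $n$. Each $\nu_x$ has mean $\deg(x)$, since the number of children of $x$ is the variance of $\nu_x$. By Lemma~\ref{l:arith}(iii), $\nu_x=\mu_x$, and the tree is tame.
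\end{proof}

We turn to Theorem~\ref{t:approx}. The first lemma shows that an increase of the entropy is passed down the tree without being amplified.

\begin{lemma}\label{l:stable}
Let $T_x$ be tame. Let $\mu^j$ be positive measures in $\cL$, or in $\cL_0$ if $x=o$, such that
\begin{equation}\label{e:close}
\mu^j\to\mu_x\ \text{weakly},\qquad\limsup_{j\to\infty}Q(\mu^j)\le Q(\mu_x)+\eta/16 .
\end{equation}
Then there are tame forward trees $T_x^j\to T_x$ whose measure at $x$ is $\mu^j$ for large $j$.
\end{lemma}

\begin{proof}
Each moment of $\mu^j$ is an integer, and hence equals that of $\mu_x$ for large $j$. So, for large $j$, $\mu^j$ is a root or branch measure with the same mean and variance as $\mu_x$. The measures $\nu^j=(\mu^j)^+$ lie in $\cL$ and have mass $k$, the number of children of $x$. They converge weakly to $\mu_x^+$ by \eqref{e:strip}.

Let $y$ run over the children of $x$. The measures $\psi_y\nu^j$ sum to $\nu^j$ and converge weakly to $\mu_y\in\cL$. By Lemma~\ref{l:round}(ii) there are continuous $h_y^j$, tending to zero uniformly, such that the measures $\mu_y^j=(k\psi_y+h_y^j)\hat\nu^j$ lie in $\cL$ and sum to $\nu^j$. For large $j$ they have strictly positive densities and mass one. By \eqref{e:KS},
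\[
Q(\mu_y^j)-Q(\mu_y)=Q(\nu^j)-Q(\mu_x^+)+o(1)=Q(\mu^j)-Q(\mu_x)+o(1).
\]
Thus \eqref{e:close} is inherited by the children.

Repeat this for $n$ generations, where $n$ is so large that $Q(\mu_y^+)\le\eta/8$ for all $y$ in the $n$-th generation. For large $j$, all these vertices satisfy $Q((\mu_y^j)^+)\le\eta/4$. We continue from each of them by Theorem~\ref{t:exist}. By Lemma~\ref{l:arith}(iii), the result is a tame forward tree with measure $\mu^j$ at $x$, and it agrees with $T_x$ for $n$ generations. It remains to let $n$ tend to infinity slowly with $j$.
\end{proof}

We shall also use the lemma in the following way. Suppose that we \emph{redistribute} $\mu_p^+$, that is, we write it as $\sum_y\mu_y^j$, where $y$ runs over the children of $p$, and each $\mu_y^j\in\cL$ satisfies \eqref{e:close} at $y$ and has a continuous positive density with respect to $\mu_p^+$. Replacing each $T_y$ by $T_y^j$, we obtain tame trees converging to $T$. By \eqref{e:tree}, the measures at vertices outside the trees $T_y$ do not change.

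An atom of $\mu_p^+$ would be shared by all children of $p$. So we remove the atoms before separating the children.

\begin{lemma}\label{l:atoms}
Under the assumptions of Theorem~\ref{t:approx}(2.), $T$ is a limit of tame trees which have the same $\mu_o$ and in which $\mu_p^+$ has no atoms.
\end{lemma}

\begin{proof}
For $E\in[-2,2]$ let
\[
\Gamma_\nu(E)=\int\frac{d\nu}{(t-E)^2}=\lim_{\eps\downarrow0}\frac{\operatorname{Im}m_\nu(E+i\eps)}{\eps}.
\]
We need two facts from the Aronszajn--Donoghue theory, which can be read off from \eqref{e:strip}.
\begin{itemize}
\item[(a)] If $\mu^+$ has an atom at $E$, then $m_\mu(E+i\eps)=O(\eps)$. Hence $\Gamma_\mu(E)<\infty$ and $m_\mu(E)=0$.
\item[(b)] If $\Gamma_{\mu^+}(E)<\infty$, then $-1/m_\mu(E+i\eps)=\alpha+i\beta\eps+o(\eps)$ with $\alpha\in\R$ and $\beta>0$. Hence $\Gamma_\mu(E)<\infty$ if $\alpha\ne0$, and $\mu$ has an atom at $E$ if $\alpha=0$.
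\end{itemize}
Since $\Gamma_\sigma=\infty$ on $[-2,2]$, the same is true of $\Gamma_{\mu_o}$. By (a), this settles the case $p=o$. By (a), (b) and (T2), the property ``$\Gamma_{\mu_x}(E)=\infty$ and $\mu_x(\{E\})=0$'' passes from a vertex to its children. So in every tame tree with this $\mu_o$, the atoms of $\mu_p^+$ are among those of $\mu_o$.

Let $x$ be the parent of $p$, and let $\nu$ be the normalization of $\mu_x^+$. Let $Z$ be the finite set of atoms $E$ of $\mu_o$ with $\Gamma_\nu(E)<\infty$. By (a), it suffices to redistribute $\mu_x^+$ so that $m_{\mu_p}(E)\ne0$ for all $E\in Z$.

Fix $E\in Z$ and put $q_n=\int\pi_n(t)(t-E)^{-1}d\nu$. The function $(t-E)^{-1}\in L^2(\nu)$ does not agree $\nu$-almost everywhere with a polynomial, so infinitely many $q_n$ are nonzero. By \eqref{e:pi}, $2^nq_n\to0$. Hence there are arbitrarily large $N$ such that $q_N\ne0$ and $|q_n|\le2^{N-n}|q_N|$ for all $n>N$. Rounding $4\pi_N\nu$ from order $N+1$ on, we obtain a function $h=4\pi_N+\sum_{n>N}\gamma_n\pi_n$ with
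\[
h\nu\in\cL,\qquad|m_{h\nu}(E)|\ge4|q_N|-2|q_N|>0 .
\]
Moreover, $h\to0$ uniformly on $I$ as $N\to\infty$.

Treat the points of $Z$ in turn. Whenever the current value at $E$ is zero, add such a function, taking it so small that the values at the earlier points stay nonzero. This produces arbitrarily small continuous $h$ such that $h\nu\in\cL$ and $m_{\mu_p+h\nu}$ has no zero in $Z$. Add $h\nu$ to $\mu_p$ and subtract it from the measure of a sibling of $p$. As $h\to0$, the entropies converge by \eqref{e:KS}, so this is a redistribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Part (1.) is the case $x=o$ of Lemma~\ref{l:stable}.

For part (2.), we may assume by Lemma~\ref{l:atoms} that $\nu=\mu_p^+$ has no atoms. Let $k$ be its mass and let $F$ be the distribution function of $\hat\nu$. Then $F$ is continuous and is uniformly distributed under $\hat\nu$. So the continuous functions $\chi_j=\cos(2\pi jF)$ satisfy $\chi_j\to0$ and $\chi_j^2\to1/2$ weakly in $L^2(\hat\nu)$. Consider
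\[
U=\int\sum_{y\text{ child of }p}\psi_y^2\,d\hat\nu\le1 .
\]

Suppose that $\|\mu_y\wedge\mu_{y'}\|\ge\eps$ for two children of $p$. Then
\[
\frac\eps k\le\int\min(\psi_y,\psi_{y'})\,d\hat\nu\le\Big(\int\psi_y^2\psi_{y'}^2\,d\hat\nu\Big)^{1/4}.
\]
Replace $\psi_y$ and $\psi_{y'}$ by
\[
\psi_y+\delta\psi_y\psi_{y'}\chi_j\qquad\text{and}\qquad\psi_{y'}-\delta\psi_y\psi_{y'}\chi_j .
\]
The new measures converge weakly to the old ones. By Lemma~\ref{l:round}(ii), we can bring them into $\cL$ by corrections that sum to zero and tend to zero uniformly. Each density is then at least $1-\delta-o(1)$ times the old one. Since $-\log(1-\delta)=\eta/16$, \eqref{e:KS} shows that this is a redistribution of $\nu$. As $j\to\infty$, the increase of $U$ tends to
\[
\delta^2\int\psi_y^2\psi_{y'}^2\,d\hat\nu\ge\delta^2(\eps/k)^4 .
\]
So we can raise $U$ by $\frac12\delta^2(\eps/k)^4$ while keeping tameness, $\mu_o$, $\nu$ and any given ball around the root. Since $U\le1$, this is possible only finitely many times. When it is no longer possible, the tree has the required property.
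\end{proof}

\section{Spectral types and spectral measures}\label{s:appl}

We now prove the statements of the introduction, first for $\Delta$ and then for $A$.

\subsection{The Laplacian}

\begin{proof}[Proof of Theorem~\ref{t:moments}]
Clearly (ii) implies (i). The proof of Lemma~\ref{l:arith}(i) for $x=o$ applies to any graph, so (i) implies (iii). If $\eps$ is small, then $Q(\mu^+)\le\eta/4$. So (iii) implies (ii) by Theorem~\ref{t:exist}.
\end{proof}

\begin{lemma}\label{l:cyclic}
If the measures of any two siblings in a rooted tree are mutually singular, then $\delta_o$ is cyclic for $\Delta$.
\end{lemma}

\begin{proof}
Let $\cH_x\subseteq\ell^2(T_x)$ be the cyclic subspace of $\Delta_x$ and $\delta_x$. Put $B=\bigoplus_y\Delta_y$ and $f=\sum_y\delta_y$, where $y$ runs over the children of $x$. We have $\Delta_x\delta_x=\deg(x)\delta_x-f$, and on vectors orthogonal to $\delta_x$ the operators $\Delta_x$ and $B$ differ by a multiple of $\delta_x$. So $\cH_x$ contains $B^nf$ for all $n$, and hence $g(B)f$ for all bounded Borel functions $g$.

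For a child $y$, choose a Borel set $Y$ that carries $\mu_y$ and is null for the measures of the other children. Then $(g1_Y)(B)f=g(\Delta_y)\delta_y$, so $\cH_y\subseteq\cH_x$. By induction, $\cH_o$ contains every $\delta_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first need one tame tree. Let $d=\lfloor c\rfloor$. As in the proof of Lemma~\ref{l:split}, with $\hat\nu=\sigma$, there is a quadratic polynomial $\vphi^0$ such that $\vphi^0\sigma$ is a probability measure with mean and variance $d$, and $|\vphi^0-1|\le1/4$ for $|z|\le1/\theta$. Its second moment $d^2+d$ is even. Rounding it into $\cL_0$ from order $3$ on gives a root measure $g_0\sigma$ such that Lemma~\ref{l:mono} applies to the pair $\sigma,g_0$. Since $Q(\sigma)=0$, we get $Q((g_0\sigma)^+)\le C\theta^5\le\eta/4$. By Theorem~\ref{t:exist}, $g_0\sigma$ is the measure at the root of a tame tree $T^0$.

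Let $E_1,E_2,\dots$ be the atoms of $\mu$, if there are any. Let $p_1,p_2,\dots$ be a list in which every word occurs infinitely often. Starting from $T^0$, $f_0=0$ and $N_0=1$, we construct tame trees $T^n$ and radii $N_n$. The measure at the root of $T^n$ will be
\[
f_n\mu+g_n\sigma,
\]
where $g_n>0$ is continuous and $f_n\ge0$ is a Borel function that vanishes at all but finitely many atoms of $\mu$. For $n\ge1$ we require the following.
\begin{itemize}
\item[(a)] $f_n\ge f_{n-1}$ and $g_n\le(1-\delta/2)g_{n-1}$. Moreover, $f_n>0$ outside $\{E_i\mid i>n\}$.
\item[(b)] $T^n$ and $T^{n-1}$ agree on the ball of radius $N_{n-1}$, and $N_n$ exceeds both $N_{n-1}$ and the length of $p_n$.
\item[(c)] In every tree with degrees at most $2c$ that agrees with $T^n$ on the ball of radius $N_n$, distinct children $y,y'$ of $p_n$ satisfy $\|\mu_y\wedge\mu_{y'}\|<1/n$.
\end{itemize}

Let $T^{n-1}$ be given, and write $f=f_{n-1}$ and $g=g_{n-1}$. Partition $I$ into $j$ intervals of equal length. Each has positive $\mu$-measure, and this remains true after deleting the atoms $E_i$ with $i>l$, for some $l=l(j)\ge n$. Let $\tilde f_j$ vanish at the deleted atoms. On the rest of each interval, let it be the positive constant for which $\tilde f_j\mu$ and $\delta g\sigma$ give that interval the same mass. Then
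\[
(f+\tilde f_j)\mu+(1-\delta)g\sigma\to f\mu+g\sigma\quad\text{weakly as }j\to\infty .
\]
By Lemma~\ref{l:round}(ii) with $\nu=\sigma$, there are continuous $h^j$, tending to zero uniformly, such that
\[
\mu^j=(f+\tilde f_j)\mu+\big((1-\delta)g+h^j\big)\sigma\in\cL_0 .
\]
For large $j$ these are probability measures, and $\mu^j\ge(1-\delta-o(1))(f\mu+g\sigma)$. By \eqref{e:KS}, Theorem~\ref{t:approx}(1.) applies. Taking $j$ large, we obtain a tame tree that satisfies (a) and agrees with $T^{n-1}$ on the ball of radius $N_{n-1}$.

If $p_n$ is a vertex of this tree, apply Theorem~\ref{t:approx}(2.) with $p=p_n$ and $\eps=1/n$, keeping that ball. Call the result $T^n$. The quantity
\[
\|\mu_y\wedge\mu_{y'}\|=\inf\Big\{\int\phi\,d\mu_y+\int(1-\phi)\,d\mu_{y'}\ \Big|\ \phi\in C(\R,[0,1])\Big\}
\]
is upper semicontinuous under weak convergence. So (b) and (c) hold for large $N_n$.

The trees $T^n$ converge to a tree $T$, which agrees with $T^n$ on the ball of radius $N_n$ for every $n$. Its degrees differ from $c$ by at most $\theta\rho\le\sqrt c$. By (c), the measures of siblings in $T$ are mutually singular, so $\delta_o$ is cyclic by Lemma~\ref{l:cyclic}. By (a), $g_n\to0$ uniformly and $f_n$ increases to a function $f_\infty>0$ with $\int f_\infty\,d\mu=1$. Hence the spectral measure of $\delta_o$ is $f_\infty\mu$, which has the same null sets as $\mu$.
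\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:forest}]
The operator is unitarily equivalent to $\bigoplus_{j\ge1}M_{\mu_j}$, where $\mu_1$ has support $I$ and the other $\mu_j$, which may vanish, are measures on $I$. Every open subinterval of $I$ contains a compact nowhere dense set of positive $\mu_1$-measure. So we can inductively choose disjoint sets of this kind, one for each pair of an index $i\in\N$ and a subinterval with rational endpoints. Grouping them by $i$ and adding the remainder to the first group, we obtain a Borel partition $I=\bigcup_iB_i$ such that every $\mu_1|_{B_i}$ has support $I$.

Choose an injection $\iota$ from the pairs $(j,l)$, $j\ge2$, $l\ge1$, into $\N$ such that $\iota(j,l)\ne l$. Put $\nu_i=\mu_1|_{B_i}+\mu_j|_{B_l}$ if $i=\iota(j,l)$, and $\nu_i=\mu_1|_{B_i}$ if $i$ is not in the range of $\iota$. The operator is then unitarily equivalent to $\bigoplus_iM_{\nu_i}$, and Theorem~\ref{t:main} applies to each summand.
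\end{proof}

\subsection{The adjacency matrix}

\begin{proof}[Proof of Theorem~\ref{t:adj}]
Fix $\theta$ as before, put $c=0$ and take $\rho$ large. Let $\mu_x$ be the spectral measure of $\delta_x$ for the adjacency matrix of $T_x$. Then \eqref{e:tree} holds with $0$ in place of $\deg(x)$. We work with even measures throughout. Let $\cL=\cL_0$ consist of the even signed measures with integer moments, and let the root and branch measures be the probability measures in $\cL$ with infinite support. Lemma~\ref{l:arith}, with all means equal to $0$, is then immediate from \eqref{e:strip} and \eqref{e:tree}. In (T1) and Theorem~\ref{t:exist}, we replace the conditions on degrees, means and variances by the requirement that the variance, which is the number of children, lies within $\theta^2\rho^2$ of $\rho^2$. The same is required of the mass $k$ in Lemma~\ref{l:split}.

The proofs of Lemmas~\ref{l:mono}, \ref{l:stable} and~\ref{l:cyclic} carry over as they are. The other steps change as follows.
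\begin{itemize}
\item In Lemma~\ref{l:round}, $\pi_n$ has the parity of $n$. We correct only at even orders, so the functions $h_y$ are even.
\item In Lemma~\ref{l:split}, take $\vphi_y^0=1$ and round from order $2$ on. This changes $\int t^2$ by at most $2/\rho^2$, so \eqref{e:low} holds for the pieces. The measure $g_0\sigma$ is obtained by rounding $\sigma$ in the same way.
\item In Lemma~\ref{l:atoms}, we have $E\neq0$, because the measures $f_n\mu+g_n\sigma$ to which the lemma is applied have no atom at $0$. The even part of $(t-E)^{-1}$ is $E/(t^2-E^2)$, which is not a polynomial. So infinitely many $q_n$ with $n$ even are nonzero, and the argument runs over even $n$ only.
\item The functions $\chi_j$ are even, since $F(-t)=1-F(t)$. The functions $\tilde f_j$ are replaced by their even parts.
\end{itemize}
With these changes, the proof of Theorem~\ref{t:main} gives the required tree.
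\end{proof}

\begin{thebibliography}{KLW}

\bibitem[Br]{Br} J.~Breuer, \emph{Singular continuous spectrum for the Laplacian on certain sparse trees}, Comm. Math. Phys. \textbf{269} (2007), 851--857.

\bibitem[BF]{BF} J.~Breuer and R.~L.~Frank, \emph{Singular spectrum for radial trees}, Rev. Math. Phys. \textbf{21} (2009), 929--945.

\bibitem[BK]{BK} J.~Breuer and M.~Keller, \emph{Spectral analysis of certain spherically homogeneous graphs}, Oper. Matrices \textbf{7} (2013), 825--847; arXiv:1201.0118.

\bibitem[Es]{Es} D.~R.~Estes, \emph{Eigenvalues of symmetric integer matrices}, J. Number Theory \textbf{42} (1992), 292--296.

\bibitem[Fl]{Fl} H.~Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B \textbf{9} (1974), 1924--1925.

\bibitem[GP]{GP} R.~Grigorchuk and Ch.~Pittet, \emph{Laplace and Schr\"odinger operators without eigenvalues on homogeneous amenable graphs}, arXiv:2102.13542.

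\bibitem[Ka]{Ka} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.

\bibitem[KLW]{KLW} M.~Keller, D.~Lenz and S.~Warzel, \emph{On the spectral theory of trees with finite cone type}, Israel J. Math. \textbf{194} (2013), 107--135.

\bibitem[KS]{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem[MT]{MT} L.~Malozemov and A.~Teplyaev, \emph{Pure point spectrum of the Laplacians on fractal graphs}, J. Funct. Anal. \textbf{129} (1995), 390--405.

\bibitem[MM]{MM} Y.~Martel and F.~Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000), 339--425.

\bibitem[Rem]{Rem} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

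\bibitem[Sa]{Sa} J.~Salez, \emph{Every totally real algebraic integer is a tree eigenvalue}, J. Combin. Theory Ser. B \textbf{111} (2015), 249--256.

\bibitem[Si]{Si} B.~Simon, \emph{Operators with singular continuous spectrum, VI. Graph Laplacians and Laplace--Beltrami operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1177--1182.

\bibitem[To]{To} V.~Totik, \emph{Orthogonal polynomials with ratio asymptotics}, Proc. Amer. Math. Soc. \textbf{114} (1992), 491--495.

\bibitem[Uj]{Uj} K.~Ujino, \emph{Exact Hausdorff dimension of the spectral measure for the graph Laplacian on a sparse tree}, arXiv:2301.05894.

\end{thebibliography}

\end{document}
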